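\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\textbf{Proof: }}
\newcommand{\q}{\hspace*{\fill}\textbf{Q.E.D.}}
\newcommand{\D}{\Delta}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\res}{{\upharpoonright}}
\title{Minimal upper bounds in the $\D^1_3$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that all $\bD^1_2$ games on integers are determined. We show that every countable set of $\D^1_3$-degrees has a minimal upper bound. This was open even under Projective Determinacy. The proof uses $Q$-theory and Baire category.
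\end{abstract}

\section{Introduction}

Welch \cite{W1} established the following dichotomy.

\begin{theorem}\label{welch}
$(ZFC$ $+$ every real has a sharp$)$ A countable set $D$ of $\D^1_3$-degrees has a minimal upper bound, unless $\D^1_2(r)$-Determinacy holds for each real $r$ whose degree is in $D$.
\end{theorem}

Here $x\le_3 y$ means that $x$ is $\D^1_3$ in $y$, and the $\D^1_3$-degrees are the classes of the associated equivalence relation. An upper bound of $D$ is \emph{minimal} if no other upper bound of $D$ lies below it. Boldface pointclasses allow arbitrary real parameters. Thus $\bD^1_2$-Determinacy asserts $\D^1_2(r)$-Determinacy for all $r$; it implies that every real has a sharp.

Theorem \ref{welch} gives no information once $\bD^1_2$-Determinacy holds. At the even levels of the projective hierarchy, minimal upper bounds were obtained by Friedman \cite{Fr} and, under Projective Determinacy, by Kechris \cite{K2}. At the third level the best result under determinacy has been that of Kechris \cite{K3}:

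\begin{theorem}\label{kechris}
$(ZFC+\bD^1_2$-Determinacy$)$ A countable set of $\D^1_3$-degrees contained in one $Q$-degree has a minimal upper bound.
\end{theorem}

These results led to the following conjecture in \cite{W1}.

\emph{Conjecture.} If every real has a sharp, then every countable set of $\D^1_3$-degrees has a minimal upper bound.

The survey \cite{W2} records the problem as open even under Projective Determinacy. We remove the restriction from Theorem \ref{kechris} altogether.

\begin{theorem}\label{main}
$(ZFC+\bD^1_2$-Determinacy$)$ Every countable set of $\D^1_3$-degrees has a minimal upper bound.
\end{theorem}

Together with Theorem \ref{welch} this gives a sharper dichotomy.

\begin{corollary}\label{cor}
$(ZFC$ $+$ every real has a sharp$)$ Suppose a countable set $D$ of $\D^1_3$-degrees has no minimal upper bound. Then $\D^1_2(r)$-Determinacy holds for each $r$ that is $\D^1_3$ in all upper bounds of $D$, but $\bD^1_2$-Determinacy fails. Indeed no $\Sigma^1_3$-correct transitive model of $ZFC+\bD^1_2$-Determinacy contains a sequence of representatives for $D$.
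\end{corollary}

We do not prove the conjecture from sharps alone. The case left over is the one described in the corollary, where determinacy holds relative to the members of $D$ and fails relative to some other real.

The earlier proofs force with pointed perfect trees. Ours splits into two cases. In the first, there is a single countable set, containing representatives for $D$, which every upper bound enumerates in the sense of $Q$-reducibility. We then construct a minimal enumeration of that set. In the second, we find a real $c$ over which the members of $D$ are Cohen generic and cofinally new. We then embed $D$ afresh into a Cohen extension, so that it escapes every smaller $Q$-degree.

Several ideas are borrowed. The extraction of canonical dense sets from a scale is from \cite{K1}. Lemma \ref{relgen} is a fibred relative of the theorems of Anderson \cite{A} and Reimann and Slaman \cite{RS} that most reals are generic, or random, relative to some parameter. Its proof uses Gandy--Harrington forcing with ordinal parameters, for which compare \cite{H,CMSS}. The coding in Lemma \ref{coding} is that of Groszek and Slaman \cite{GS}; see also \cite{LS}. We assume familiarity with \cite{Mo} and with elementary forcing. The other results we need are stated as Facts \ref{dst}--\ref{thin}.

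\section{}

Until the proof of Corollary \ref{cor} we assume $\bD^1_2$-Determinacy. Reals are members of $2^\omega$, also viewed as subsets of $\omega$, and members of $\omega^\omega$ are identified with their graphs when necessary. We write $(x)_n$ for the $n$th column of $x$, $N_s$ for the basic neighbourhood of $s\in\omega^{<\omega}$, and $\D(x)$ for $\{y: y\le_3x\}$.

\begin{fact}[\cite{Mo}, Chapters 4 and 6; \cite{K1}]\label{dst}
(i) There is a $\Pi^1_3$ set $G$, with a $\Pi^1_3$-scale $\langle\varphi_n\rangle$, such that each $\Pi^1_3$ relation $P$ is $\rho_P^{-1}(G)$ for some recursive $\rho_P$.

(ii) There are partial functions $\Phi_e$, $e\in\omega$, such that $\D(x)$ is the set of values $\Phi_e(x)$. The relations ``$\Phi_e(x)$ is defined'' and ``$\Phi_e(x)=y$'' are $\Pi^1_3$, and where $\Phi_e(x)$ is defined the latter agrees with a $\Sigma^1_3$ relation.

(iii) $\bP^1_3$ sets have the Baire property. The class $\Pi^1_3$ is closed under the quantifiers ``for nonmeagre many'' and ``for comeagre many''. A nonmeagre $\Pi^1_3(x)$ set meets $\D(x)$.

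(iv) A countable $\Sigma^1_3(x)$ set is contained in $\D(x)$. A $\bS^1_3$ relation with uncountable domain contains the graph of a continuous function on a perfect set.
\end{fact}

Put $|w|=\varphi_0(w)$. Write $v\sim_nw$ if $v,w\in G$ and $\varphi_i(v)=\varphi_i(w)$ for all $i\le n$. This relation is $\Pi^1_3$. For $w\in G$, the sets $\{v:v\sim_nw\}$ and $\{v\in G:|v|\le|w|\}$ are $\D^1_3(w)$, uniformly. We use the scale through its \emph{limit property}: if $w_m\to w$, and for each $n$ the $\sim_n$-class of $w_m$ is eventually constant, then $w\in G$. We also use the following standard consequence of (iii) and the Kuratowski--Ulam theorem.
\begin{quote}
(KU) A $\bP^1_3$ prewellordering of a nonmeagre set has a nonmeagre class.
\end{quote}

Let $Q(x)$ denote $Q_3(x)$.

\begin{fact}[\cite{KMS}; see also \cite{Z}, \S2.1]\label{Q}
(i) $Q(x)$ is countable, is closed under $\oplus$, and contains $x$ and every $\Pi^1_3(x)$ subset of $\omega$. If $y\in Q(x)$ then $Q(y)\subseteq Q(x)$.

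(ii) The relation $y\in Q(x)$ is $\Pi^1_3$. If $P$ is $\Pi^1_3$, then $\exists y\in Q(x)\,P(x,y)$ is $\Pi^1_3$ and is equivalent to $\exists y\in\D(x)\,P(x,y)$. We call this equivalence \emph{reflection}.

(iii) For each $a$, and all $x$ in some Turing cone, $Q(a)$ is the set of reals that are ordinal definable from $a$ in $L[x]$.
\end{fact}

By (i) and \ref{dst}(ii), $Q(x)$ contains a real whose set of columns is $\D(x)$.

\begin{fact}[Woodin; see \cite{St,MSW}]\label{M1}
For each real $a$ the model $M_1(a)$ exists, and its set of reals is $Q(a)$. If $g$ is Cohen generic over $M_1(a)$, then the set of reals of $M_1(a)[g]$ is $Q(a\oplus g)$. A $\Pi^1_3$ statement about these reals is true iff it is forced over $M_1(a)[g]$ by the collapse of the Woodin cardinal.
\end{fact}

Say that $g\in\omega^\omega$ is \emph{generic over $a$} if it meets every dense subset of $\omega^{<\omega}$ in $Q(a)$. By \ref{Q}(ii) this is a $\Sigma^1_3$ relation. Fact \ref{M1}, with the forcing theorem and the product lemma, gives:

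(G1) If $g$ is generic over $a$, and $P$ is $\Pi^1_3$ in a member of $Q(a)$, then for some $s\subset g$, all $g'\supset s$ generic over $a$ agree with $g$ about $P$.

(G2) If $g,g'$ are mutually generic over $M_1(a)$, then $g'$ is generic over $a\oplus g$, and $Q(a\oplus g)\cap Q(a\oplus g')=Q(a)$.

Let $\uu_1,\uu_2,\dots,\uu_\omega$ be the uniform indiscernibles. A \emph{sharp code} for $\beta<\uu_\omega$ is a pair $\langle\tau,v^\#\rangle$ with $\tau^{L[v]}(v,\uu_1,\dots,\uu_n)=\beta$. A set is $\Sigma^1_3(a,\beta)$ if a single $\Sigma^1_3$ formula defines it from $a$ and any sharp code for $\beta$. An equivalence relation is \emph{thin} if there is no perfect set of pairwise inequivalent reals.

\begin{fact}[\cite{Z}, \S2.2; cf.\ \cite{H}]\label{thin}
A thin $\D^1_3(a)$ equivalence relation is $\D^1_3(a)$-reducible to equality on $\uu_\omega$. In particular each of its classes is $\Sigma^1_3(a,\beta)$ for some $\beta<\uu_\omega$.
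\end{fact}

\begin{lemma}\label{par}
Let $w\in G$, and let $t_l$ be the $\sim_{n_l}$-class of a member of $G$ of norm at most $|w|$, for $l=1,\dots,k$. If $R$ is $\Sigma^1_3(a)$, then
$$u=\{m\in\omega:\exists v_1\in t_1\cdots\exists v_k\in t_k\ R(\vec v,m)\}$$
belongs to $Q(a\oplus w)$.
\end{lemma}
\pf Restrict $\sim_{n_l}$ to $\{v\in G:|v|\le|w|\}$, and make the complement one further class. The resulting equivalence relation is $\D^1_3(w)$. It is thin by (KU), as the norms order its classes lexicographically. So $t_l$ is $\Sigma^1_3(w,\beta_l)$ for some $\beta_l<\uu_\omega$. Hence a single $\Sigma^1_3$ formula $\theta$ defines $u$ from $a$, $w$ and any sharp codes for $\vec\beta$.

Fix such codes, using $\uu_1,\dots,\uu_n$ say. Suppose $x$ computes $a$, $w$, the codes, and a witness to $\theta$ for each $m\in u$. By Shoenfield absoluteness, $m\in u$ iff $L[x]$ satisfies ``$\theta(m)$ holds for some sharp codes whose values at $\uu_1,\dots,\uu_n$ are $\vec\beta$''. So $u$ is ordinal definable from $a\oplus w$ in $L[x]$, and \ref{Q}(iii) applies. \q

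Let $\lambda^x=\sup\{|w|+1:w\in G\cap\D(x)\}$. The next lemma is a form of the Spector criterion.

\begin{lemma}\label{lam}
(i) If $y<_3x$ and $x\in Q(y)$, then $\lambda^y<\lambda^x$.

(ii) For each $z$ there is $w\in G\cap Q(z)$ with $|w|\ge\lambda^z$.
\end{lemma}
\pf (i) Let $\rho$ reduce the relation $x'\in Q(y')$ to $G$. Then $\rho(x,y)\in G\cap\D(x)$. If $\lambda^x=\lambda^y$, take $w\in G\cap\D(y)$ with $|\rho(x,y)|\le|w|$. The set of $x'$ with $\rho(x',y)\in G$ and $|\rho(x',y)|\le|w|$ is $\Sigma^1_3(y)$, is countable, and contains $x$. So $x\le_3y$, a contradiction.

(ii) Apply (i) to $z$ and the join of $z$ with a complete $\Pi^1_3(z)$ subset of $\omega$. \q

Fix a countable set $D$ of degrees. Let $I$ be the closure under $\oplus$ of a set consisting of $0$ and one representative of each degree in $D$. From now on an \emph{upper bound} is a real $y$ with $I\subseteq\D(y)$.

\begin{lemma}\label{red}
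Suppose $x$ is an upper bound, and $x\in Q(y)$ for all upper bounds $y\le_3x$. Then $D$ has a minimal upper bound.
\end{lemma}
\pf Choose an upper bound $y\le_3x$ with $\lambda^y$ least. If $y'<_3y$ were an upper bound, then $y\in Q(x)\subseteq Q(y')$, and so $\lambda^{y'}<\lambda^y$. \q

We shall produce such an $x$ in each of two cases. The first rests on the existence of minimal enumerations.

\begin{lemma}\label{enum}
Let $A$ be a nonempty countable set of reals, and let $\E$ be the set of reals whose set of columns is $A$. There is $x\in\E$ such that $x\in Q(y)$ whenever $y\le_3x$ and $Q(y)$ meets $\E$.
\end{lemma}
\pf Regard $\E$ as a comeagre subset of $A^\omega$, with $A$ discrete, and write $[s]$ for the neighbourhood of $s\in A^{<\omega}$. For any $f\in\E$, each such $s$ is recursive in $f$, and $\E$ is arithmetical in $f$. Moreover $\pi\mapsto f\circ\pi$ is a continuous open map of $\omega^\omega$ onto $A^\omega$, so it preserves category.

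Call $X\subseteq\E$ \emph{definable} if it is the intersection of $\E$ with a $\Pi^1_3(s)$ set, for some $s\in A^{<\omega}$. Call it \emph{large} if it meets $Q(f)$ for every $f\in\E$.

(1) \emph{A definable $X$ that meets $Q(f)$ for nonmeagre many $f$ is large.}

Given $f_0\in\E$, the set of $\pi$ such that $f_0\circ\pi\in\E$ and $X$ meets $Q(f_0\circ\pi)$ is nonmeagre and $\Pi^1_3(f_0)$. It has a member in $\D(f_0)$, so $X$ meets $Q(f_0)$. This proves (1).

It follows that a large set is not covered by countably many definable sets that are not large. It also follows that, for any $f\in\E$, largeness of definable sets is $\Pi^1_3(f)$ uniformly in the definition. Finally, a large definable $X$ meets $\D(f)$ for every $f\in\E$, by reflection. So there are $e'$ and $t$ with
\begin{equation}
\Phi_{e'}(f)\in X\quad\text{for comeagre many } f\in[t].\tag{$*$}
\end{equation}

A \emph{condition} is a pair $(s,F)$, with $s\in A^{<\omega}$ and $F$ a finite set of (indices of) lightface $\Pi^1_3$ sets, such that $[s,F]=\E\cap[s]\cap\bigcap F$ is large. We extend a condition by properly lengthening $s$ and possibly enlarging $F$. A \emph{run} is an infinite sequence of conditions $(s_k,F_k)$, each extending the previous one, and its \emph{limit} is $\bigcup_ks_k$. The runs form a Polish space, the set of conditions being discrete.

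(2) \emph{If $X\subseteq[s,F]$ is definable and large, and $a\in A$, then some extension $(s',F')$ has $[s',F']\subseteq X$ and $a\in\mathrm{ran}(s')$.}

Choose $s'\supsetneq s$ whose range includes $a$ and the parameters of $X$, with $X\cap[s']$ large. On $[s']$ these parameters occur as fixed columns. So $X$ agrees on $\E\cap[s']$ with a lightface $\Pi^1_3$ set, which we add to $F$.

(3) \emph{For comeagre many runs, the limit belongs to every $[s_k,F_k]$.}

Let $X=[s,F]$, $P\in F$ and $n\in\omega$. Take $e',t$ as in $(*)$. By (KU) we may lengthen $t$ so that $\rho_P(\Phi_{e'}(f))$ lies in one $\sim_n$-class $\tau$ for comeagre many $f\in[t]$. Let $X'=\{x\in X:\rho_P(x)\in\tau\}$. This set is definable: for $x\in X$, we have $x\in X'$ iff for nonmeagre many $\pi$,
$$t\subset x\circ\pi\quad\text{and}\quad\rho_P(x)\sim_n\rho_P(\Phi_{e'}(x\circ\pi)).$$
It is large by (1). So by (2), comeagre many runs have limit in $\E$ and eventually fix the $\sim_n$-class of $\rho_P$, for every $n$ and every $P\in\bigcup_kF_k$. Points chosen from the successive conditions converge to the limit, and the limit property puts it in each such $P$.

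(4) \emph{If $X$ is definable and not large, then the runs with limit in $X$ form a meagre set.}

Suppose not, and let $f\in\E$. Use $f$ to code pairs $(s,F)$ by integers. The set $b$ of codes of conditions is $\Pi^1_3(f)$, so $b\in Q(f)$. Choosing at each step from the list of codes of extensions gives a continuous open map of $\omega^\omega$ onto the space of runs. The set of points mapped to runs with limit in $X$ is nonmeagre and $\Pi^1_3(f\oplus b)$. It therefore has a member in $Q(f)$, and the corresponding limit is in $X\cap Q(f)$. As $f$ was arbitrary, $X$ is large, a contradiction.

Now let $X_e$ be the definable set of $x\in\E$ such that $\Phi_e(x)$ is defined and $Q(\Phi_e(x))$ meets $\E$.

(5) \emph{If $X\subseteq X_e$ is definable and large, so is $X'=\{x\in X:x\in Q(\Phi_e(x))\}$.}

Clearly $X'$ is definable. Let $s$ be the parameter of $X$, and take $e',t$ as in $(*)$. Let $R(f,y)$ say that $\Phi_{e'}(f)$ has the same set of columns as $f$, that it satisfies the $\Pi^1_3(s)$ formula defining $X$, and that $\Phi_e(\Phi_{e'}(f))=y$. This is the graph of a partial function $\Psi$. Let $\rho$, recursive in $s$, reduce $R$ to $G$.

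For $\sigma\in2^n$, call $t'\supseteq t$ \emph{$\sigma$-stable} if there is a $\sim_n$-class $\tau$ such that, for comeagre many $f\in[t']$, we have $\sigma\subset\Psi(f)$ and $\rho(f,\Psi(f))\in\tau$. Let $O$ be the set of $f\in\E\cap[t]$ which, for every $n$, have a $\sigma_n$-stable initial segment for some $\sigma_n\in2^n$. By (KU), $O$ is comeagre in $[t]$. For $f\in O$ the $\sigma_n$ are unique and increasing. Approximating $f$ by points of the comeagre sets just mentioned, we see from the limit property that $\Psi(f)$ is defined and equals $\bigcup_n\sigma_n$.

Fix $f\in O$ and let $y=\Psi(f)$. Since $X\subseteq X_e$, there is $f_0\in Q(y)\cap\E$. The relation ``$f_0\circ\nu$ is $\sigma$-stable'', for $\nu\in\omega^{<\omega}$, is $\Pi^1_3(f_0)$: by Kuratowski--Ulam, the existence of $\tau$ just says that comeagre many pairs give $\sim_n$-equivalent values. So this relation is coded in $Q(y)$. Hence
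$$\{\pi:f_0\circ\pi\in O\ \text{and}\ \Psi(f_0\circ\pi)=y\}$$
is arithmetical in a member of $Q(y)$. It is nonempty, as $f$ has the form $f_0\circ\pi$. So it has a member $\pi$ which is $\D^1_2$ in that real, and thus lies in $Q(y)$.

Then $x'=\Phi_{e'}(f_0\circ\pi)$ belongs to $X\cap Q(y)$, and $\Phi_e(x')=y$. So $x'\in X'$. As $y\le_3f$, we have shown that $X'$ meets $Q(f)$ for all $f\in O$. Now (5) follows from (1).

By (2) and (5), for each $e$ there is a dense set of conditions $(s,F)$ such that either $[s,F]\cap X_e$ is not large, or $x\in Q(\Phi_e(x))$ for all $x\in[s,F]$. Choose a run that meets these dense sets and satisfies (3), and whose limit $x$ avoids all those sets $[s,F]\cap X_e$ that are not large. This is possible by (4). Then $x\in X_e$ implies $x\in Q(\Phi_e(x))$, as required. \q

We next set up the division into cases.

\begin{definition}
Let $Y(d,u,w)$ be the $\Pi^1_3$ relation
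$$w\in G\ \wedge\ \forall v\,\big(v\sim_0w\rightarrow u\in Q(d\oplus v)\big).$$
For an ordinal $\eta$, let $A(d,\eta)$ be the set of $u$ such that, for some $w$, $Y(d,u,w)$ holds and $|\rho_Y(d,u,w)|\le\eta$. An upper bound $y$ is \emph{narrow} if $I\subseteq A(d,|w|)$ for some $d\in I$ and some $w\in G\cap Q(y)$.
\end{definition}

\begin{lemma}\label{narrow}
If all upper bounds are narrow, there is a countable $A\supseteq I$ such that, for every upper bound $y$, some member of $Q(y)$ has $A$ as its set of columns.
\end{lemma}
\pf We first show that $A(d,|w|)\subseteq\D(d\oplus w)$ for all $d$ and all $w\in G$. The set is $\Sigma^1_3(d\oplus w)$, so it suffices to see that it is countable. Otherwise \ref{dst}(iv) gives a continuous map $u\mapsto w_u$ on a perfect set, with $Y(d,u,w_u)$. Prewellorder this set by $|w_u|$. The class of $u$ is contained in $Q(d\oplus w_u)$, so all classes are countable, contrary to (KU).

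Now choose $d\in I$ and $w_0\in G$ with $I\subseteq A(d,|w_0|)$ and $|w_0|$ as small as possible. Put $A=A(d,|w_0|)$. Let $y$ be an upper bound. As $y$ is narrow, there is $w\in G\cap Q(y)$ with $|w|\ge|w_0|$. Then $A\subseteq A(d,|w|)\subseteq\D(d\oplus w)$, so $A$ is included among the columns of some $b\in Q(y)$. Further, $(b)_m\in A$ iff
$$\exists v\sim_0w_0\ \exists w'\ \big(\rho_Y(d,(b)_m,w')\in G\ \wedge\ |\rho_Y(d,(b)_m,w')|\le|v|\big).$$
By Lemma \ref{par} the set of such $m$ is in $Q(b\oplus d\oplus w)\subseteq Q(y)$. \q

For the other case we make a given real generic over a parameter, while keeping its columns as independent of one another as $Y$ permits. Put
$$S(z)=\{\langle i,j\rangle:\exists w\in Q(z)\ Y((z)_i,(z)_j,w)\}.$$
This set is $\Pi^1_3(z)$, so $S(z)\in Q(z)$.

\begin{lemma}\label{relgen}
For every $z$ there are a real $c$, and $g$ generic over $c$, such that $z\le_Tc\oplus g$ and $(z)_j\notin Q(c\oplus(z)_i)$ for all $\langle i,j\rangle\notin S(z)$.
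\end{lemma}
\pf Regard each real $p$ as a pair $(z_p,S_p)$. Call $p$ \emph{good} if the conclusion holds with $z_p$ and $S_p$ in place of $z$ and $S(z)$, and \emph{bad} otherwise. Goodness is $\Sigma^1_3$, so some recursive $\rho$ reduces the set of bad reals to $G$. Suppose that $(z,S(z))$ is bad, and let $w=\rho(z,S(z))$. Then $w\in G\cap Q(z)$. Put
$$B=\{p:\rho(p)\sim_0w\ \wedge\ \forall\langle i,j\rangle\notin S_p\ \neg Y((z_p)_i,(z_p)_j,w)\}.$$
By the definition of $S(z)$ we have $(z,S(z))\in B$.

Let $\mathcal T$ be a countable family of $\sim_n$-classes, for various $n$, all contained in the $\sim_0$-class of $w$ and including that class. Let $\C$ consist of the nonempty subsets of $B$ of the form
$$\{p:\exists v_1\in t_1\cdots\exists v_k\in t_k\ R(\vec v,p)\},$$
where $t_1,\dots,t_k\in\mathcal T$ and $R$ is lightface $\Sigma^1_3$. Then $B\in\C$, because $w$ may be replaced by $\rho(p)$ in the second clause of its definition. By closing off in $\omega$ steps, we may arrange that for each $C\in\C$ and each $n$, some $p\in C$ has the $\sim_n$-class of $\rho(p)$ in $\mathcal T$.

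Define $C_s\in\C$ for $s\in\omega^{<\omega}$ as follows. Put $C_\emptyset=B$. If $s$ has length $n$, let the sets $C_{s^\frown m}$, $m\in\omega$, list all members of $\C$ contained in $C_s$ on which both $p\res(n+1)$ and the $\sim_n$-class of $\rho(p)$ are constant. Every member of $\C$ contained in $C_s$ contains one of these. For $g\in\omega^\omega$ the sets $C_{g\res n}$ converge to a real $h(g)=(z_g,S_g)$. The map $h$ is continuous, and each $h(g)$ is bad by the limit property. Let $c$ code $h$.

\emph{Claim.} For all $i,j$ the following set is meagre:
$$X_{ij}=\{g:\langle i,j\rangle\notin S_g\ \wedge\ (z_g)_j\in Q(c\oplus(z_g)_i)\}.$$

\pf Otherwise, by the Baire property, $X_{ij}\supseteq N_s\cap\bigcap_nO_n$ for some $s$ and some dense open sets $O_n$. Lengthening $s$, we may assume that $\langle i,j\rangle\notin S_p$ for all $p\in C_s$. Say that a finite family in $\C$ is \emph{linked by $d$} if each of its members contains some $p$ with $(z_p)_i=d$. We make two observations.

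(a) Suppose $C\subseteq C_t$ is a member of a linked family, and $n\in\omega$. Then there is $t'\supsetneq t$, with $N_{t'}\subseteq O_n$ and $C_{t'}\subseteq C$, such that the family stays linked when $C$ is replaced by $C_{t'}$. For the set of $p\in C$ such that $(z_p)_i$ links the family belongs to $\C$. It contains some $C_{t^\frown m}$, and we extend $t^\frown m$ into $O_n$.

(b) Suppose $C\in\C$, $C\subseteq C_s$, $p\in C$ and $(z_p)_i=d$. Then some $p'\in C$ has $(z_{p'})_i=d$ and $(z_{p'})_j\ne(z_p)_j$. For otherwise
$$(z_p)_j=\{m:\exists p'\in C\ ((z_{p'})_i=d\ \wedge\ m\in(z_{p'})_j)\}.$$
By Lemma \ref{par} this real would lie in $Q(d\oplus v)$ for every $v\sim_0w$, contradicting $p\in B$.

Now construct $s_\sigma$ for $\sigma\in2^{<\omega}$, starting from $s_\emptyset=s$, so that each level $\{C_{s_\sigma}:\sigma\in2^n\}$ is linked. Suppose level $n$ is linked by $d$. By (b), each $C_{s_\sigma}$ can be divided in two according to some bit of $(z_p)_j$, so that the $2^{n+1}$ pieces are still linked by $d$. Apply (a) to the pieces one after another. This gives extensions $s_{\sigma0},s_{\sigma1}$ of $s_\sigma$ whose neighbourhoods lie in $O_n$.

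The points $g_\alpha=\bigcup_ns_{\alpha\res n}$, for $\alpha\in2^\omega$, all lie in $X_{ij}$. Since the levels are linked, the reals $(z_{g_\alpha})_i$ all equal one real $d$. The reals $(z_{g_\alpha})_j$ are pairwise distinct. Thus $Q(c\oplus d)$ is uncountable, which is false. \hspace*{\fill}\textbf{Q.E.D.} (Claim)

Take $g$ generic over $c$ and outside every $X_{ij}$. Then $c$ and $g$ witness that $h(g)$ is good, a contradiction. \q

\begin{definition}
A real $d$ is \emph{free over $a$} if $d\notin Q(a)$, and $d\le_Tb\oplus g$ for some $b\le_3a$ and some $g$ generic over $a$.
\end{definition}

\begin{lemma}\label{chain}
Suppose some upper bound is not narrow. Then there are a real $c$ and $d_0,d_1,\ldots\in I$ such that every member of $I$ is recursive in some $d_k$, and each $d_k$ is free over $a_k=c\oplus d_0\oplus\dots\oplus d_{k-1}$.
\end{lemma}
\pf Let $y$ be an upper bound that is not narrow. Take $z\in Q(y)$ with $I$ included among its columns, and take $c_0,g$ for $z$ as in Lemma \ref{relgen}.

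(1) \emph{For each $d\in I$ there is $u\in I$ with $u\notin Q(c_0\oplus d)$.}

By Lemma \ref{lam}(ii), choose $w^*\in G\cap Q(z)$ with $|w^*|\ge\lambda^z$. As $y$ is not narrow, there is $u\in I\setminus A(d,|w^*|)$. Say $d=(z)_i$ and $u=(z)_j$. If $\langle i,j\rangle\in S(z)$, then reflection gives $w\in\D(z)$ with $Y(d,u,w)$. But then $|\rho_Y(d,u,w)|<\lambda^z$, so $u\in A(d,|w^*|)$. Hence $\langle i,j\rangle\notin S(z)$, and (1) follows.

(2) \emph{There is $c\in Q(c_0)$, with $c_0\le_Tc$, such that for each column $d$ of $z$ we have $z\le_Tb\oplus g'$ for some $b\le_3c\oplus d$ and some $g'$ generic over $c\oplus d$.}

Work in $M=M_1(c_0)$, with a Cohen name $\dot z$ for $z$. Let $\mathbb B_i$ be the complete subalgebra of the Cohen algebra generated by the bits of $(\dot z)_i$. By the countable chain condition, each element of $\mathbb B_i$ is the Boolean value of ``$(\dot z)_i\in B$'' for some Borel set $B$. For $s\in\omega^{<\omega}$, choose $B_{i,s}$ representing in this way the least element of $\mathbb B_i$ above $s$. Let $c\in M$ code $c_0$ together with Borel codes for all the $B_{i,s}$.

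Let $d=(z)_i$. Then $M[d]$ is the extension by $\mathbb B_i$, and $g$ is generic over $M[d]$ for the quotient forcing $T=\{s:d\in B_{i,s}\}$. This is a tree without terminal nodes, and is $\D^1_1(c\oplus d)$. As $\mathbb B_i$ has a countable dense subset, $M[d]$ is either $M$ or a Cohen extension of $M$. So $Q(c\oplus d)\subseteq M[d]$ by Fact \ref{M1}. Listing the immediate successors of each node gives a projection, recursive in $T$, of Cohen forcing onto $T$. Lift $g$ along this projection to a real $g'$ that is Cohen generic over $M[d]$. Then $z\le_Tc\oplus T\oplus g'$, which proves (2).

We have $Q(c\oplus d)=Q(c_0\oplus d)$ for all $d$. Given $d_0,\dots,d_{k-1}$, let $d\in I$ be their join, or $0$ if $k=0$. Take $u$ as in (1), and let $d_k$ be the join of $u$ with the $k$th member of $I$. Then $d_k\le_Tz$, so $d_k$ is free over $a_k$ by (1) and (2). \q

The parameter $c$ need not be computable from all upper bounds. The following lemma is what allows it to be recovered.

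\begin{lemma}\label{coding}
Let $y\le_3x$, and let $C\subseteq2^\omega$ be a perfect set whose tree is in $\D(x)$. If $C\cap\D(x)\subseteq\D(y)$, then $x\in Q(y)$.
\end{lemma}
\pf Take a sequence $\langle v_m\rangle\in\D(x)$, dense in $C$, of points of $C$ which are limits of $C$ from both sides. All the $v_m$ are in $\D(y)$, so they are among the columns of some $b\in Q(y)$. This requirement on $b$ is $\Pi^1_3(x)$, and $Q(y)\subseteq Q(x)$. By reflection we may take $b\in Q(y)\cap\D(x)$.

Call $n$ \emph{suitable} if $(b)_n$ is one of the $v_m$ and is not an earlier column of $b$. Start with any suitable $n_0,n_1$. Given $n_k$ and $n_{k+1}$, choose $l_k$, greater than all earlier $l_i$, and a suitable $n_{k+2}$ such that:
\begin{itemize}
\item $(b)_{n_{k+1}}\res l_k\ne(b)_n\res l_k$ for all $n<n_{k+1}$;
\item $(b)_{n_{k+2}}$ first differs from $(b)_{n_k}$ at $l_k$, and has the value $x(k)$ there.
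\end{itemize}
This is possible because $(b)_{n_k}$ is a limit from both sides. Let $u_0=\lim_k(b)_{n_{2k}}$ and $u_1=\lim_k(b)_{n_{2k+1}}$. If we always make the least choices, these reals lie in $C\cap\D(x)$, and hence in $\D(y)$.

Read the subscripts of $u$ modulo $2$. Given $n_k$, we find $l_k$ as the first place where $u_k$ differs from $(b)_{n_k}$. Then $x(k)=u_k(l_k)$, and $n_{k+1}$ is the least $n$ with $(b)_n\res l_k\subset u_{k+1}$. So $x\le_Tb\oplus u_0\oplus u_1\in Q(y)$. \q

\begin{lemma}\label{embed}
Suppose each $d_k$ is free over $a_k=c\oplus d_0\oplus\dots\oplus d_{k-1}$. Then there is $x$, with $d_k\le_3x$ for all $k$, such that $x\in Q(y)$ whenever $y\le_3x$ and $d_k\le_3y$ for all $k$.
\end{lemma}
\pf Here ``generic'', without qualification, means generic over $c$. Write $x_g=c\oplus g$. Say that $s$ \emph{forces} a property of $x$ if $x_g$ has it for all generic $g\supset s$. We construct $s_0\subseteq s_1\subseteq\cdots$, indices $e_k$, and generic reals $g_k\supset s_k$ such that, with $x_k=x_{g_k}$:

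(a) for $i<k$, $s_k$ forces that $\Phi_{e_i}(x)$ is defined, and $\Phi_{e_i}(x_k)=d_i$;

(b) some member of $\D(x_k)$ is generic over $a_k$;

(c) $s_{k+1}$ forces one of the following: $\Phi_k(x)$ is undefined; $x\in Q(\Phi_k(x))$; $\Phi_{e_k}(x)\not\le_3\Phi_k(x)$;

(d) $s_{k+1}$ extends a member of the $k$th dense set in $Q(c)$, and decides the first $k$ bits of $\Phi_{e_i}(x)$ for each $i\le k$.

This suffices. By (d), $g=\bigcup_ks_k$ is generic, and by (a) and (d), $\Phi_{e_i}(x_g)=d_i$ for all $i$. Then (c) shows that $x_g$ is as required.

Let $s_0=\emptyset$, and let $g_0$ be any generic real. Suppose we have reached stage $k$. Call the stage \emph{hard} if $y=\Phi_k(x_k)$ is defined and $x_k\notin Q(y)$. Using (G1), choose $s$ with $s_k\subseteq s\subset g_k$ as follows. If the stage is hard, $s$ forces that $\Phi_k(x)$ is defined. Otherwise $s$ forces one of the first two alternatives in (c).

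Let $E$ be the set of reals $d$ for which there are a generic $g\supset s$ and indices $e,e'$ such that:
\begin{itemize}
\item some initial segment of $g$ forces that $\Phi_e(x)$ and $\Phi_{e'}(x)$ are defined;
\item $\Phi_{e_i}(x_g)=d_i$ for $i<k$, and $\Phi_e(x_g)=d$;
\item $\Phi_{e'}(x_g)$ is generic over $a_k\oplus d$;
\item if the stage is hard, $d\not\le_3\Phi_k(x_g)$.
\end{itemize}
The set $b$ of pairs $(s',e)$ such that $s'$ forces $\Phi_e(x)$ to be defined is $\Pi^1_3(c)$, so $b\in Q(c)$. Given the first clause, all the values mentioned in the others exist. Hence $E$ is $\Sigma^1_3(a_k\oplus b)$.

\emph{Claim.} $d_k\in E$.

\pf Write $d_k=f(g')$, where $g'$ is generic over $a_k$ and $f$ is a Turing functional with oracle in $\D(a_k)$. Suppose $d_k\notin E$. By (G1) there is $t\subset g'$ such that, for every $g''\supset t$ generic over $a_k$, the real $f(g'')$ is defined and lies outside $Q(a_k)\cup E$.

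By (b), some $u\le_3x_k$ is generic over $a_k$. It computes an $M_1(a_k)$-generic filter on the countable forcing whose conditions are finite binary splitting systems of extensions of $t$. This gives a continuous map $\iota:2^\omega\to N_t$, recursive in $u$, such that $\iota(\alpha)$ and $\iota(\beta)$ are mutually generic over $M_1(a_k)$ whenever $\alpha\ne\beta$. By (G2) and the choice of $t$, the map $f\circ\iota$ is injective. Its range $C$ is thus a perfect set, disjoint from $E$. Its tree is in $\D(x_k)$, since $a_k\le_3x_k$ by (a).

Choose $d\in C\cap\D(x_k)$, with $d\not\le_3y$ if the stage is hard. This is possible by Lemma \ref{coding}. Say $d=f(\iota(\alpha))$, and take a recursive $\beta\ne\alpha$. Then $\iota(\beta)\in\D(x_k)$. By (G2) it is generic over $a_k\oplus\iota(\alpha)$, and hence over $a_k\oplus d$. Choose $e,e'$ with $\Phi_e(x_k)=d$ and $\Phi_{e'}(x_k)=\iota(\beta)$. By (G1), $g_k,e,e'$ witness that $d\in E$. This is a contradiction. \hspace*{\fill}\textbf{Q.E.D.} (Claim)

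Let $g_{k+1},e_k,e'$ witness that $d_k\in E$. Then (b) holds at $k+1$. By (G1), any sufficiently long $s_{k+1}\subset g_{k+1}$ satisfies (a), (c) and (d). \q

\textbf{Proof of Theorem \ref{main}:} Suppose first that all upper bounds are narrow. Take $A$ from Lemma \ref{narrow}, and then $x$ from Lemma \ref{enum}. As $I\subseteq A$, the real $x$ is an upper bound. For every upper bound $y\le_3x$ the set $Q(y)$ meets $\E$, and so $x\in Q(y)$.

If instead some upper bound is not narrow, take $c$ and the $d_k$ from Lemma \ref{chain}, and then $x$ from Lemma \ref{embed}. A real is an upper bound iff it lies $\le_3$-above every $d_k$. So again $x$ is an upper bound, and $x\in Q(y)$ for all upper bounds $y\le_3x$.

In either case Lemma \ref{red} gives a minimal upper bound. \q

\textbf{Proof of Corollary \ref{cor}:} If $r$ is $\D^1_3$ in all upper bounds of $D$, then adding its degree to $D$ does not change the upper bounds. So $\D^1_2(r)$-Determinacy holds by Theorem \ref{welch}. By Theorem \ref{main}, $\bD^1_2$-Determinacy fails. Finally, a $\Sigma^1_3$-correct transitive model of $ZFC$ is closed downwards under $\le_3$ and computes $\le_3$ correctly. A minimal upper bound obtained by applying Theorem \ref{main} inside such a model would therefore be minimal in $V$. \q

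We close by noting where the hypotheses enter. The proof uses the scale on $\Pi^1_3$ at arbitrary reals, and this is why it does not cover the remaining case of the conjecture. Lemma \ref{par} depends, through Fact \ref{thin}, on the Kechris--Martin analysis of $\Pi^1_3$. We make no claim about the other odd levels of the projective hierarchy.

\end{document}
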